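\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sk}[1]{\mathbb S_{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\title{Symmetric sign matrices with equal\\ nonzero singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
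The $k$th singular value of a symmetric $(-1,1)$-matrix of order $n$ is at
most $n/\sqrt k$. The matrices attaining this bound form a class $\Sk k$
that extends the symmetric Hadamard matrices of order $k$. Nikiforov asked
for which $k$ this class is nonempty, and in particular whether $\Sk6$ is
empty. We answer the first question for all but four values of $k$, and we
answer the second. For $k\notin\{10,14,22,26\}$, the class $\Sk k$ is
nonempty if and only if $k$ is a square or an even number other than $6$.
For every even $k\ge28$ we construct a member of order less than $60k^2$.
For $k=6$, an arithmetic condition forces the rows of a member to form a
regular matroid, and a determinant maximization excludes every such
matroid. We deduce, with four exceptions, when the bounds of Nikiforov and
of Brooks, Linz and Lu are attained exactly by a graph with loops.
\end{abstract}
\noindent\textbf{MSC} 05B20, 05C50, 15A18, 05B35.\\
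\textbf{Keywords:} Singular value; Symmetric Hadamard matrix; Sign matrix;
Graph eigenvalue; Regular matroid.

\section{Introduction}\label{sec:intro}

A \emph{sign matrix} in this paper is a symmetric matrix with entries
$\pm1$. For a real symmetric matrix of order $n$, we denote the eigenvalues
by $\lambda_1\ge\cdots\ge\lambda_n$ and their moduli, the singular values,
by $\sigma_1\ge\cdots\ge\sigma_n$. The squared singular values of a sign
matrix $S$ add up to $n^2$, and hence
\begin{equation}\label{eq:bound}
 \sigma_k(S)\le\frac n{\sqrt k}\qquad(1\le k\le n).
\end{equation}
Let $\Sk k$ be the set of sign matrices, of any order $n\ge k$, for which
\eqref{eq:bound} is an equality. Its members of order $k$ are the symmetric
Hadamard matrices.

Nikiforov~\cite{Nik2015} introduced these classes in his work on Hong's
problem~\cite{Hong1993} about the $k$th eigenvalue of a graph. They supply
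extremal examples for singular values, Nordhaus--Gaddum sums and Ky Fan
norms; see also~\cite[Section~3.2]{Nik2016}. He singled out the following
as the principal question about them \cite[Problem~2.16]{Nik2015}:
\begin{center}
\emph{For which $k$ is $\Sk k$ nonempty?}
\end{center}

Nikiforov proved that $\Sk k$ is empty when $k$ is odd and not a square.
Adapting a method of Kharaghani~\cite{Kharaghani1985}, he showed that it is
nonempty for every square $k$. Kronecker products with symmetric Hadamard
matrices, such as those of Paley~\cite{Paley1933}, then give the values
\[
 k=2s^2,\qquad k=2s^2(q+1),\qquad k=4s^2(q+1),
\]
where $q\equiv1\pmod4$ is a prime power. He recorded $k=6$ and $k=10$ as the
first undecided cases and asked whether $\Sk6$ is empty
\cite[Section~2.4]{Nik2015}. Later uses of the construction, by Brooks, Linz
and Lu~\cite{BLL} and by Agarwal et al.~\cite{Agarwal2026}, assume that a
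symmetric Hadamard matrix of the relevant order exists. As far as we know,
no member of $\Sk k$ with $k\equiv2\pmod4$ has been published unless $k$ is
twice a square, and no even $k$ has been excluded.

\begin{theorem}\label{main:classes}
Let $k$ be a positive integer with $k\notin\{10,14,22,26\}$. Then $\Sk k$ is
nonempty if and only if $k$ is a square, or $k$ is even and $k\ne6$. For
every even $k\ge28$, the class $\Sk k$ contains a matrix of trace zero and
order less than $60k^2$.
\end{theorem}

Thus Nikiforov's parity condition is sufficient for all $k\ge27$, although
it is not sufficient in general. The new assertions are
Theorems~\ref{thm:family}, \ref{thm:sporadic} and~\ref{thm:six}. We do not
decide the four values listed in the statement.

A \emph{graph with loops} is identified with its adjacency matrix, an
arbitrary symmetric $(0,1)$-matrix $A$. If its order is $n$, then
\begin{equation}\label{eq:graph-bounds}
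 \sigma_{k+1}(A)\le\frac n{2\sqrt k},\qquad
 \lambda_{h+1}(A)-\lambda_{n-h+1}(A)\le\frac n{\sqrt{2h}}
\end{equation}
for positive integers $k,h<n$. The first bound is due to
Nikiforov~\cite{Nik2015}. The second is \cite[Theorem~3]{BLL}, where
equality is obtained from a symmetric Hadamard matrix of order $2h$. Such a
matrix cannot exist for odd $h>1$.

\begin{theorem}\label{main:graphs}
For $k\notin\{10,14,22,26\}$, some graph with loops attains the first bound
in~\eqref{eq:graph-bounds} if and only if $k$ is a square, or $k$ is even
and $k\ne6$. For $h\notin\{5,7,11,13\}$, some graph with loops attains the
second bound if and only if $h\ne3$.
\end{theorem}

Our equality analysis resembles the treatment of Ky Fan $p$-$k$ norms by
Lin~\cite{Lin2026}. He splits the loss in a second-moment bound into
nonnegative terms, describes a binary matrix close to a scaled projection
by $k$ anchor rows, and tests equality at finite order by an arithmetic
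condition \cite[Theorem~3.1, Lemma~3.2 and Proposition~2.7]{Lin2026}. We
take similar steps for~\eqref{eq:bound}. The arithmetic condition there comes
from the trace. Ours concerns the determinant of the anchor rows, in the
manner of Bruck and Ryser~\cite{BruckRyser1949}. At $k=6$ it shows that any
two choices of anchors differ by a unimodular change of basis. The
determinant criterion of Kiefer and Wolfowitz~\cite{KW1960} then leaves a
short list of cases.

The vanishing of the loss also reduces~\eqref{eq:bound} to a cubic matrix
equation. We solve that equation separately on pieces that partition the
entries, and combine the pieces by Kharaghani's method. Off the diagonal,
rectangles suffice. A constant diagonal square, however, has an integer
eigenvalue and is useless when $\sqrt k$ is irrational. We therefore pair
diagonal squares of opposite signs and attach a common border of adjustable
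length. The remaining task is to orient a graph with prescribed weighted
out-degrees.

Section~\ref{sec:equality} contains the equality conditions and the
arithmetic test. Section~\ref{sec:tiles} reduces existence to the
orientation problem, which is solved in Section~\ref{sec:even}. Rank six is
treated in Section~\ref{sec:six}, where the two theorems above are also
completed. Section~\ref{sec:questions} lists what remains open.

\section{Second moments and equality conditions}\label{sec:equality}

We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix
and the all-ones vector. For a power of two $r$, let $H_r$ be the Sylvester
Hadamard matrix of order $r$. It is symmetric, and its trace is zero when
$r>1$. The submatrix of $S$ with rows in $Y$ and columns in $Y'$ is
$S[Y,Y']$.

The first two statements are essentially contained in~\cite{Nik2015}. We
prove them by displaying the loss.

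\begin{proposition}\label{prop:cubic}
A sign matrix $S$ of order $n$ belongs to $\Sk k$ if and only if
\begin{equation}\label{eq:cubic}
 S^3=\frac{n^2}k\,S.
\end{equation}
In that case $S$ has rank $k$. Moreover, $S\in\Sk k$ and $S'\in\Sk l$ imply
$S\otimes S'\in\Sk{kl}$.
\end{proposition}
\begin{proof}
For $k\le n$ we have
\[
 n^2-k\sigma_k^2=\sum_{i\le k}(\sigma_i^2-\sigma_k^2)+\sum_{i>k}\sigma_i^2 .
\]
So $S\in\Sk k$ exactly when $k$ singular values equal $n/\sqrt k$ and the
others vanish. This gives~\eqref{eq:cubic}. Conversely, \eqref{eq:cubic}
makes every nonzero singular value equal to $n/\sqrt k$, and $\tr S^2=n^2$
shows that there are $k$ of them. Equation~\eqref{eq:cubic} is preserved by
Kronecker products.
\end{proof}

\begin{proposition}\label{prop:graphs}
Some graph with loops attains the first bound in~\eqref{eq:graph-bounds} if
and only if $\Sk k\ne\varnothing$. Some graph with loops attains the second
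if and only if $\Sk{2h}$ contains a matrix of trace zero.
\end{proposition}
\begin{proof}
Let $A$ have order $n$, and put $\rho=\lambda_1(A)=\sigma_1(A)$ and
$e=\one^TA\one=\tr A^2$. Then $e\le n\rho$, with equality only for regular
$A$, and
\[
 \frac{n^2}4-k\sigma_{k+1}^2
 =\Bigl(\rho-\frac n2\Bigr)^2+(n\rho-e)
 +\sum_{i=2}^{k+1}(\sigma_i^2-\sigma_{k+1}^2)+\sum_{i>k+1}\sigma_i^2 .
\]
If the left side vanishes, then $A$ is regular of degree $n/2$. Its
restriction to $\one^\perp$ has $k$ nonzero singular values, all equal to
$n/(2\sqrt k)$. Hence $2A-J\in\Sk k$.

By \cite[Remark~1]{BLL}, equality in the second bound holds exactly when
$\lambda_1=n/2$ and the other nonzero eigenvalues are
$\pm n/(2\sqrt{2h})$, each $h$ times. The first bound is then attained with
$k=2h$, and $2A-J$ has trace zero.

For the converses, let $S\in\Sk k$ have order $n$. The $(0,1)$-matrix
\[
 A=\frac12\left(J+\begin{pmatrix}S&-S\\-S&S\end{pmatrix}\right)
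\]
has order $2n$. Its nonzero eigenvalues are $n$ and those of $S$. It attains
the first bound, and it attains the second if $k=2h$ and $\tr S=0$.
\end{proof}

\subsection{Anchor rows and an arithmetic condition}

Let $S\in\Sk k$ have order $n$. Choose a set $Y$ of $k$ linearly independent
rows, the \emph{anchors}. Let $u_x\in\Q^k$ be the coordinate vector of row
$x$ in this basis, and let $U$ be the $n\times k$ matrix with rows $u_x^T$.
Put
\[
 B=S[Y,Y],\qquad G=\frac1nU^TU=\frac1n\sum_xu_xu_x^T .
\]
The columns of $S$ indexed by $Y$ form the matrix $UB$. By symmetry the
anchor rows form $BU^T$, and so
\begin{equation}\label{eq:factor}
 S=UBU^T .\end{equation}
In particular $B$ is nonsingular. Also, $G$ is rational and positive
definite, and the $u_x$ include the standard basis of $\Q^k$.

\begin{lemma}\label{lem:anchor}
We have $(GB)^2=I/k$ and $\det G=k^{-k/2}/|\det B|$. For every probability
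vector $p=(p_x)$,
\[
 \det\Bigl(\sum_xp_xu_xu_x^T\Bigr)\le\det G .
\]
\end{lemma}
\begin{proof}
Substituting~\eqref{eq:factor} in~\eqref{eq:cubic} gives $BGBGB=B/k$, and
the first two assertions follow. Thus $G^{-1}=kBGB$. The diagonal entries of
$S^2=nUBGBU^T$ equal $n$, so $u_x^TG^{-1}u_x=k$ for every $x$. The matrix
$G^{-1}\sum_xp_xu_xu_x^T$ therefore has trace $k$. Its eigenvalues are
nonnegative, and their product is at most one by the arithmetic--geometric
mean inequality.
\end{proof}

The last step is the easy half of the equivalence theorem for optimal
designs~\cite{KW1960}. The parity assertion of the next result is
Nikiforov's~\cite{Nik2015}.

\begin{proposition}\label{prop:norm}
Suppose that $k$ is not a square and $S\in\Sk k$. Then $k$ is even and
$\tr S=0$. For every choice of anchors, $|\det B|=\xi^2-k\eta^2$ for some
$\xi,\eta\in\Q$.
\end{proposition}
\begin{proof}
The trace of $S$ is an integer and also an integer multiple of the
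irrational number $n/\sqrt k$. So it is zero, and $k$ is even.

Put $T=kGB$. Then $T^2=kI$, and $BT=kBGB$ is symmetric and positive
definite. Hence $T$ is self-adjoint for the form $(v,v')\mapsto v^TBv'$ on
$\Q^k$. For $v\ne0$, the Gram matrix of $v,Tv$ under this form is
\[
 \begin{pmatrix}\alpha&\gamma\\\gamma&k\alpha\end{pmatrix},
 \qquad \alpha=v^TBv,\quad\gamma=v^TBTv>0 .
\]
The Cauchy--Schwarz inequality for $BT$, applied to $v$ and $Tv$, reads
$(k\alpha)^2\le k\gamma^2$. It is strict because $\sqrt k$ is irrational.
Thus $v$ and $Tv$ span a nondegenerate plane whose Gram determinant has
modulus $\gamma^2-k\alpha^2$.

This plane is $T$-invariant, and so is its $B$-orthogonal complement.
Repeating the argument splits $\Q^k$ into $k/2$ such planes. Hence $|\det B|$
is a rational square times a product of numbers $\gamma^2-k\alpha^2$. The
values of $\xi^2-k\eta^2$ include the squares and are closed under
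multiplication.
\end{proof}

\section{Tiles and oriented partitions}\label{sec:tiles}

Fix a set $X$ of $Lk$ points, where $L=60$. The \emph{weight} of $Z\subseteq X$
is $w(Z)=|Z|/L$, so that $w(X)=k$. The value $60$ is chosen only to make
every set used below have an integral number of points. A \emph{tile} is a
symmetric $X\times X$ matrix $K$ with entries in $\{0,1,-1\}$ whose nonzero
eigenvalues belong to $\{\pm L\sqrt k\}$. Its \emph{support} is the set of
positions of its nonzero entries.

The following is a form of Kharaghani's construction~\cite{Kharaghani1985}.

\begin{lemma}\label{lem:glue}
Suppose that the supports of the tiles $K_1,\ldots,K_s$ partition
$X\times X$, and let $\ell\ge s$ be a power of two. Then $\Sk k$ contains a
matrix of order $Lk\ell$ and trace $\ell\sum_i\tr K_i$.
\end{lemma}
\begin{proof}
Let $h_1,\ldots,h_s$ be distinct columns of $H_\ell$, and put
\[
 S=\sum_{i=1}^sK_i\otimes h_ih_i^T .
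\]
At each position exactly one summand is nonzero, so $S$ is a sign matrix of
order $n=Lk\ell$ with the stated trace. The $h_i$ are orthogonal and
$K_i^3=L^2kK_i$. Therefore
\[
 S^3=\sum_iK_i^3\otimes\ell^2h_ih_i^T=L^2k\ell^2S=\frac{n^2}kS,
\]
and Proposition~\ref{prop:cubic} applies.
\end{proof}

Let $Z$ and $D$ be disjoint sets with $w(Z)w(D)=k$. The $(0,1)$-matrix with
support $(Z\times D)\cup(D\times Z)$ is a tile of trace zero, which we call
a \emph{rectangle}.

\begin{remark}\label{rem:square}
If $k=s^2$, divide $X$ into $s$ sets of weight $s$. The all-ones matrix on
each set is a tile, and each pair of sets carries a rectangle.
Lemma~\ref{lem:glue} recovers Nikiforov's theorem that
$\Sk{s^2}\ne\varnothing$.
\end{remark}

\subsection{A tile that covers part of the diagonal}

For the rest of this section let $k=2m$. An \emph{$a$-cell} is a subset of
$X$ formed by two disjoint \emph{halves} $P$ and $Q$, each of weight $a$. We
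use four values of $a$, with the parameters $r$ and $c$ given by
\begin{equation}\label{eq:types}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 a&2&5&6&8\\\hline
 r&1&1&2&4\\
 c&(m-2)/2&(2m-25)/10&(m-9)/3&(m-8)/2
\end{array}
\end{equation}
In every column,
\begin{equation}\label{eq:border}
 a(a+2c)=rk .
\end{equation}
For $a\ge5$, the cell is divided further into four \emph{blocks} of weight
$a/2$, with $P=P^0\cup P^1$ and $Q=Q^0\cup Q^1$. For $a=2$, the blocks are
the two halves, and we put $P^0=P^1=P$ and $Q^0=Q^1=Q$. The \emph{sides} of
the cell are $A^j=P^j\cup Q^j$ for $j=0,1$.

\begin{lemma}\label{lem:cell}
Suppose that $c>0$. Let $C^0,C^1$ be sets of weight $c$ outside the cell,
equal if $r=1$ and disjoint if $r>1$. There is a tile of trace zero with
support
\[
 (P\times P)\cup(Q\times Q)\cup
 \bigcup_{j=0,1}\bigl((A^j\times C^j)\cup(C^j\times A^j)\bigr).
\]
\end{lemma}
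\begin{proof}
Split each of $P$, $Q$ and $C^0\cup C^1$ into $r$ classes of equal weight.
If $r>1$, let the first $r/2$ classes make up $P^0$, $Q^0$ and $C^0$,
respectively. The classes in $P$ and $Q$ have weight $u=a/r$. Those in
$C^0\cup C^1$ have weight $u'=c,\,c,\,c/2$ for $r=1,2,4$. In these three
cases put $M=I_1$, $M=I_2$ and $M=I_2\otimes H_2$, so that $u'MM^T=cI_r$.

Let $K$ vanish outside the $3r$ classes and be constant on each pair of
classes, with the values
\[
 \begin{pmatrix}H_r&0&M\\0&-H_r&M\\M^T&M^T&0\end{pmatrix}.
\]
Then $K$ has the required support and trace zero. It vanishes on the
orthogonal complement of the class indicators. In the basis of normalized
indicators, $K/L$ is represented by
\[
 \begin{pmatrix}
 uH_r&0&\sqrt{uu'}\,M\\0&-uH_r&\sqrt{uu'}\,M\\
 \sqrt{uu'}\,M^T&\sqrt{uu'}\,M^T&0
 \end{pmatrix}.
\]
An orthogonal change of the last $r$ coordinates replaces $\sqrt{uu'}\,M$
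by $\sqrt{uc}\,I_r$. Now diagonalize $H_r$ in all three groups of
coordinates. The result is a direct sum of matrices
\[
 \begin{pmatrix}\mu&0&\theta\\0&-\mu&\theta\\\theta&\theta&0\end{pmatrix},
 \qquad \mu^2=ru^2,\quad\theta^2=uc .
\]
Each has characteristic polynomial $x^3-(\mu^2+2\theta^2)x$. By
\eqref{eq:border}, $\mu^2+2\theta^2=a(a+2c)/r=k$.
\end{proof}

\subsection{The orientation criterion}

Suppose that $X$ is partitioned into cells. An \emph{orientation} places
exactly one arc between any two blocks that do not lie in the same half, and
no other arcs. Write $Z^+$ for the union of the blocks to which the block
$Z$ sends an arc.

\begin{proposition}\label{prop:criterion}
Suppose that there is an orientation in which every cell, with its
parameters $a,r,c$, has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $c>0$, and there are sets $C^j\subseteq(P^j)^+\cap(Q^j)^+$ of
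weight $c$, for $j=0,1$, which are equal if $r=1$ and disjoint if $r>1$.
\item If $a\ge5$, every block $Z$ of the cell has $w(Z^+)=m-a/2$. If $a=2$,
then $w(P^+)=c+m$ and $w(Q^+)=c$.
\end{enumerate}
Then $\Sk k$ contains a matrix of trace zero and order less than $60k^2$.
\end{proposition}
\begin{proof}
The sets $C^j$ lie outside their cell, since $(P^j)^+$ avoids $P$ and
$(Q^j)^+$ avoids $Q$. For every cell take the tile of Lemma~\ref{lem:cell}.
For a block $Z$ in the side $A^j$, put $D_Z=Z^+\setminus C^j$.

If $a\ge5$, then $a=r+4$. By~\eqref{eq:border}, $c=rm/a-a/2$, and hence
\[
 w(Z)w(D_Z)=\frac a2\Bigl(m-\frac{rm}a\Bigr)=\frac{(a-r)m}2=k .
\]
If $a=2$, then $w(P)w(D_P)=2m=k$ and $D_Q=\varnothing$. Thus every block $Z$
with $D_Z\ne\varnothing$ gives a rectangle on $Z$ and $D_Z$.

A position with both coordinates in one half is covered only by the tile of
that cell. Any other position is $(x,y)$ or $(y,x)$, where $x\in Z$ and
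$y\in Z^+$ for a unique block $Z$. If $Z\subseteq A^j$ and $y\in C^j$, it is
covered by the tile of the cell containing $Z$. Otherwise it is covered by
the rectangle on $Z$ and $D_Z$. No further tile covers it, because the arc
between the two blocks has only one direction. The supports therefore
partition $X\times X$.

An $a$-cell accounts for at most $a$ tiles, so there are at most $m$ in
total. Apply Lemma~\ref{lem:glue} with a power of two satisfying
$m\le\ell<2m$.
\end{proof}

\section{Matrices of prescribed even rank}\label{sec:even}

For sets $Z,Z'$ that are unions of blocks, $Z\to Z'$ means that every block
of $Z$ sends an arc to every block of $Z'$.

\subsection{The general family}

\begin{theorem}\label{thm:family}
Let $k=2m$, where either $m$ is even and $m\ge12$, or $m=15$, or $m$ is odd
and $m\ge21$. Then $\Sk k$ contains a matrix of trace zero and order less
than $60k^2$.
\end{theorem}
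\begin{proof}
If $m$ is even, write it as a sum of sixes and eights, and partition $X$
into the corresponding $6$-cells and $8$-cells. If $m$ is odd, write
\[
 m=5t+e,\qquad t\text{ odd},\qquad e\in\{0,6,8,12,14\}.
\]
The five values of $e$ represent all even residues modulo ten, and the
hypothesis gives $t\ge3$. Partition $X$ into $5$-cells $V_i$, indexed modulo
$t$, together with at most two $6$-cells or $8$-cells of total weight $2e$.

Orient the blocks by three rules.
\begin{enumerate}[label=(\alph*)]
\item Within each cell, $P^0\to Q^0\to P^1\to Q^1\to P^0$.
\item Among the $5$-cells, $V_i\to V_{i+j}$ for $1\le j\le(t-1)/2$.
\item For every other pair of cells, with sides $A^0,A^1$ and
$\tilde A^0,\tilde A^1$, put
$A^0\to\tilde A^0\to A^1\to\tilde A^1\to A^0$.
\end{enumerate}
A block of an $a$-cell sends arcs to one block of its own cell and to
exactly half of the weight outside that cell. So
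$w(Z^+)=a/2+(m-a)=m-a/2$, which is condition~(ii) of
Proposition~\ref{prop:criterion}.

Consider condition~(i) for a $6$-cell or an $8$-cell. By rule~(c), the sets
$(P^j)^+\cap(Q^j)^+$, for $j=0,1$, are disjoint and have weight $m-a$. Since
$m\ge12$,
\[
 0<\frac{m-9}3\le m-6,\qquad 0<\frac{m-8}2\le m-8,
\]
as required. The four blocks of a $5$-cell all send arcs to $(t-1)/2$ entire
$5$-cells, whose total weight is $5(t-1)$. Here $15\le m\le5t+14$ and
$t\ge3$, so
\[
 0<\frac{2m-25}{10}\le t+\frac3{10}\le5(t-1).
\]
Condition~(i) holds in this case too.
\end{proof}

\subsection{Ranks 34 and 38}

Two more values are obtained from individual orientations. For a cell with
$a\ge5$ we list the blocks $P^0,Q^0,P^1,Q^1$, in this order, as
$z_1,z_2,z_3,z_4$. Its halves are then $z_1\cup z_3$ and $z_2\cup z_4$, and
its sides are $z_1\cup z_2$ and $z_3\cup z_4$.

\begin{theorem}\label{thm:sporadic}
For $k=34$ and for $k=38$, the class $\Sk k$ contains a matrix of trace zero
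and order less than $60k^2$.
\end{theorem}
\begin{proof}
In both cases take a $5$-cell with blocks $v_1,\ldots,v_4$ of weight $5/2$
and a $6$-cell with blocks $b_1,\ldots,b_4$ of weight $3$. For $k=34$, add
three $2$-cells with halves $P=p_i$ and $Q=q_i$, for $i=1,2,3$. For $k=38$,
add an $8$-cell with blocks $e_1,\ldots,e_4$ of weight $4$.

Table~\ref{tab:arcs} lists the arcs. Each pair of blocks from different
halves appears exactly once. The weights $w(Z^+)$ in the table are those
required by condition~(ii) of Proposition~\ref{prop:criterion}.

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{clc}
\toprule
\multicolumn{3}{c}{$k=34$}\\
$Z$&blocks in $Z^+$&$w(Z^+)$\\\midrule
$v_1$&$v_2,b_3,b_4,p_1,q_1,q_2$&$29/2$\\
$v_2$&$v_3,b_3,b_4,p_2,q_2,q_3$&$29/2$\\
$v_3$&$v_4,b_2,b_3,p_3,q_1,q_3$&$29/2$\\
$v_4$&$v_1,b_2,b_3,q_1,q_2,q_3$&$29/2$\\
$b_1$&$v_1,v_2,v_3,v_4,q_1,q_2$&$14$\\
$b_2$&$b_1,v_1,v_2,p_2,q_2,q_3$&$14$\\
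$b_3$&$b_2,b_4,p_1,q_1,q_2,q_3$&$14$\\
$b_4$&$b_1,v_3,v_4,p_3,q_1,q_3$&$14$\\
$p_1$&$p_2,q_1,q_2,q_3,v_2,v_3,v_4,b_1,b_2,b_4$&$49/2$\\
$p_2$&$p_3,q_1,q_2,q_3,v_1,v_3,v_4,b_1,b_3,b_4$&$49/2$\\
$p_3$&$p_1,q_1,q_2,q_3,v_1,v_2,v_4,b_1,b_2,b_3$&$49/2$\\
$q_1$&$q_2,v_2,b_2$&$15/2$\\
$q_2$&$q_3,v_3,b_4$&$15/2$\\
$q_3$&$q_1,v_1,b_1$&$15/2$\\\bottomrule
\end{tabular}\quad
\begin{tabular}[t]{clc}
\toprule
\multicolumn{3}{c}{$k=38$}\\
$Z$&blocks in $Z^+$&$w(Z^+)$\\\midrule
$v_1$&$v_2,b_1,b_4,e_1,e_2$&$33/2$\\
$v_2$&$v_3,b_1,b_4,e_1,e_2$&$33/2$\\
$v_3$&$v_4,b_1,b_2,e_3,e_4$&$33/2$\\
$v_4$&$v_1,b_1,b_2,e_3,e_4$&$33/2$\\
$b_1$&$e_1,e_2,e_3,e_4$&$16$\\
$b_2$&$b_1,v_1,v_2,e_1,e_2$&$16$\\
$b_3$&$b_2,b_4,v_1,v_2,v_3,v_4$&$16$\\
$b_4$&$b_1,v_3,v_4,e_3,e_4$&$16$\\
$e_1$&$e_2,b_3,b_4,v_3,v_4$&$15$\\
$e_2$&$e_3,b_3,b_4,v_3,v_4$&$15$\\
$e_3$&$e_4,b_2,b_3,v_1,v_2$&$15$\\
$e_4$&$e_1,b_2,b_3,v_1,v_2$&$15$\\\bottomrule
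\end{tabular}
\caption{The orientations for $k=34$ and $k=38$.}\label{tab:arcs}
\end{table}

It remains to choose the sets in condition~(i). Let $k=34$. The $5$-cell has
$c=9/10$, and we take $C^0=C^1\subset b_3$. The $6$-cell has $c=8/3$, and we
take $C^0\subset v_1\cup v_2$ and $C^1\subset q_1\cup q_3$. The $i$th
$2$-cell has $c=15/2$, and we take $C^0=C^1=q_i^+$, which is contained in
$p_i^+$.

Let $k=38$. The $5$-cell has $c=13/10$, and we take $C^0=C^1\subset b_1$.
The $6$-cell has $c=10/3$, and we take $C^0\subset e_1\cup e_2$ and
$C^1\subset v_3\cup v_4$. The $8$-cell has $c=11/2$, and we take
$C^0\subset b_4\cup v_3\cup v_4$ and $C^1\subset b_2\cup v_1\cup v_2$.
\end{proof}

\section{Nonexistence in rank six}\label{sec:six}

Throughout this section suppose that $S\in\Sk6$. Fix six anchors and keep
the notation $u_x$, $U$, $B$, $G$ of Section~\ref{sec:equality}.

\subsection{Unimodularity}

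\begin{lemma}\label{lem:unimodular}
We have $|\det B|\in\{64,160\}$, and $U$ is totally unimodular.
\end{lemma}
\begin{proof}
The determinant of a $6\times6$ matrix with entries $\pm1$ is divisible by
$32$, as one sees by subtracting the first row from the others. Its modulus
is at most $160$, by the bound of Ehlich~\cite{Ehlich1964} and
Wojtas~\cite{Wojtas1964}. So $|\det B|\in\{32,64,96,128,160\}$.

By Proposition~\ref{prop:norm}, $|\det B|=\xi^2-6\eta^2$ with
$\xi,\eta\in\Q$. When both terms are nonzero, their $3$-adic valuations have
different parities. One term therefore has strictly smaller valuation than
the other. After the power of $3$ is removed, that term is congruent to $1$
or to $-2$ modulo $3$. Hence the part of $|\det B|$ prime to $3$ is
congruent to $1$ modulo $3$. This excludes $32$, $96$ and $128$.

Let $Y'$ be any set of six independent rows, and let $U_{Y'}$ be the
corresponding submatrix of $U$. By~\eqref{eq:factor},
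\[
 \det S[Y',Y']=(\det U_{Y'})^2\det B .
\]
Since $Y'$ can also serve as the set of anchors, the left side has modulus
$64$ or $160$. The ratio $160/64$ is not a rational square, so
$\det U_{Y'}=\pm1$. Thus all maximal minors of $U$ lie in $\{0,\pm1\}$. As
$U$ contains an identity matrix of order six, the same holds for all minors.
\end{proof}

Let $\cU$ contain one vector from each pair $\{u_x,-u_x\}$, including the
standard basis. By Lemma~\ref{lem:unimodular}, $\cU$ is a regular matroid of
rank six, and each of its circuits carries a linear relation with
coefficients $\pm1$. We refer to~\cite{Oxley2011} for this and the other
standard facts about matroids used below.

The rows of $S$ that correspond to a circuit satisfy the same relation.
Their entries are $\pm1$, so the circuit has even size. Its size is not two,
by the choice of $\cU$. Consequently,
\begin{equation}\label{eq:circuits}
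 \text{every circuit of $\cU$ has even size at least four.}
\end{equation}

For a probability vector $p$ on $\cU$, the Cauchy--Binet formula gives
\[
 f(p):=\det\Bigl(\sum_{u\in\cU}p_uuu^T\Bigr)
 =\sum_{\mathcal B}\prod_{u\in\mathcal B}p_u ,
\]
where $\mathcal B$ runs over the bases of $\cU$. Put $\Phi=6^6\max_pf(p)$.
By Lemma~\ref{lem:anchor} the maximum equals $\det G$. Therefore
\begin{equation}\label{eq:Phi}
 \Phi=\frac{216}{|\det B|}\in\Bigl\{\frac{27}8,\frac{27}{20}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:count}
If a nonempty subset $\cA\subseteq\cU$ has $N$ elements, rank $d$ and $\tau$
bases, then $\tau(d/N)^d\le27/8$.
\end{lemma}
\begin{proof}
Choose $6-d$ further vectors which together with $\cA$ span $\Q^6$. Give
each of them probability $1/6$, and give each element of $\cA$ probability
$d/(6N)$. Then $6^6f(p)=\tau(d/N)^d$. Now use~\eqref{eq:Phi}.
\end{proof}

\subsection{The possible matroids}

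Let $\cA\subseteq\cU$ consist of the standard basis and $\mu$ other vectors,
where $1\le\mu\le3$. The dual matroid is regular of rank $\mu$. Every
regular matroid of rank at most three is graphic, so the dual is the cycle
matroid of a connected multigraph on $\mu+1$ vertices. Delete its loops,
which are the coloops of $\cA$, and call the result $\Gamma(\cA)$.

Let $\Gamma(\cA)$ have $N\le\mu+6$ edges and $\tau$ spanning trees. Its
edges form a subset of $\cU$ with rank $N-\mu$ and with $\tau$ bases. Put
\[
 \varphi=\tau\Bigl(1-\frac\mu N\Bigr)^{N-\mu},
\]
so that $\varphi\le27/8$ by Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:list}
The multigraph $\Gamma(\cA)$ is one of the first six in
Table~\ref{tab:matroids}. If $\mu=3$, it is a four-cycle with every edge
doubled.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$\mu$&multiplicities&$N$&$\tau$&$\varphi$\\\midrule
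$1$&$4$&$4$&$4$&$27/16$\\
$1$&$6$&$6$&$6$&$3125/1296$\\
$2$&$(2,2,2)$&$6$&$12$&$64/27$\\
$2$&$(1,3,3)$&$7$&$15$&$15(5/7)^5$\\
$2$&$(0,4,4)$&$8$&$16$&$729/256$\\
$3$&$(2,2,0)$&$8$&$32$&$3125/1024$\\\midrule
$2$&$(2,2,4)$&$8$&$20$&$>3.55$\\
$3$&$(2,1,1)$&$8$&$36$&$>3.43$\\
$3$&$(2,1,0)$&$9$&$44$&$>3.86$\\
$3$&$(1,1,1)$&$9$&$50$&$>4.38$\\\bottomrule
\end{tabular}
\caption{The candidates for $\Gamma(\cA)$. For $\mu=3$, the multiplicities
refer to the pairs among three vertices of degree four.}\label{tab:matroids}
\end{table}

\begin{proof}
The bonds of $\Gamma(\cA)$ are the circuits of $\cA$, and every edge cut is
a disjoint union of bonds. By~\eqref{eq:circuits}, every edge cut has even
size at least four.

For $\mu=1$, there are four or six parallel edges. For $\mu=2$, the three
edge multiplicities have sum at most eight, and any two of them have an even
sum of at least four. This leaves the four triples in the table. In each
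case $\tau$ is the sum of their pairwise products.

Let $\mu=3$. The four degrees are even, are at least four, and add up to at
most $18$. So three vertices, say $1,2,3$, have degree four, and the last
has degree four or six. Let $m_{ij}$ be the multiplicity of the pair $ij$.
Then $m_{12}+m_{13}+m_{23}$ equals four if $N=8$ and three if $N=9$. For
distinct $i,j\le3$, the cut around $\{i,j\}$ has $8-2m_{ij}$ edges, whence
$m_{ij}\le2$. We obtain the four listed triples, each of which determines
the multigraph. The matrix-tree theorem gives
\[
 \tau=64-4(m_{12}^2+m_{13}^2+m_{23}^2)-2m_{12}m_{13}m_{23}.
\]
The last four rows of the table violate $\varphi\le27/8=3.375$. The triple
$(2,2,0)$ describes the doubled four-cycle.
\end{proof}

\begin{lemma}\label{lem:nine}
We have $|\cU|\le9$.
\end{lemma}
\begin{proof}
Otherwise take the standard basis and four other vectors of $\cU$. Let $R$
be the $4\times10$ matrix whose rows are the signed fundamental circuits of
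those four vectors. It is totally unimodular and represents the dual
matroid. Hence the ten vectors have $\tau=\det RR^T$ bases.

Any two of the fundamental circuits lie in a set $\cA$ with $\mu=3$. By
Lemma~\ref{lem:list}, they are bonds of a doubled four-cycle. Such bonds
have four edges, and two of them share an even number of edges. Thus
$\frac12RR^T$ is a positive definite integer matrix with all diagonal
entries equal to two. It is the Gram matrix of a root lattice of rank four.
Such a lattice is either $D_4$, with determinant four, or has determinant at
least five \cite[Chapter~4]{ConwaySloane}.

In the second case $\tau\ge80$. This contradicts Lemma~\ref{lem:count},
because $80(6/10)^6>3.7$.

In the first case $\tau=64$. The dual lattice of $D_4$ has minimum norm one,
so $y^T(RR^T)^{-1}y\ge1/2$ for every nonzero integer vector $y$. These
quantities add up to four over the columns $y$ of $R$. Hence $R$ has $N\le8$
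nonzero columns. The corresponding elements of $\cU$ have rank $N-4\ge1$ and
$64$ bases. Since $64(1-4/N)^{N-4}\ge4$ for $5\le N\le8$,
Lemma~\ref{lem:count} is contradicted again.
\end{proof}

\begin{theorem}\label{thm:six}
The class $\Sk6$ is empty.
\end{theorem}
\begin{proof}
We compute $\Phi$. If $|\cU|=6$, then $\Phi=1$. Otherwise
Lemma~\ref{lem:nine} allows us to take $\cA=\cU$ in Lemma~\ref{lem:list}.

The polynomial $f$ is the product of the variables of the coloops and a
homogeneous polynomial $g$ of degree $N-\mu$ in the other variables. Here
$g$ is the sum of the monomials of the complements of the spanning trees of
$\Gamma(\cU)$. At a maximum of $f$, each coloop has probability $1/6$, by
the weighted arithmetic--geometric mean inequality. Hence $\Phi$ is the
maximum of $g$ over nonnegative vectors with sum $N-\mu$. The function
$\log f$ is concave, being the logarithm of the determinant of a positive
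semidefinite matrix linear in $p$. So we may assume that the variables are
constant on the orbits of the automorphism group of the matroid.

Five of the first six multigraphs in Table~\ref{tab:matroids} are
edge-transitive. For these, all variables are equal and $\Phi=\varphi$. For
the multiplicities $(1,3,3)$, give the single edge the value $5-6\beta$ and
the other edges the value $\beta$. Then
\[
 g=6\beta^5+9(5-6\beta)\beta^4=45\beta^4-48\beta^5 ,
\]
whose maximum is $729/256$, attained at $\beta=3/4$. Altogether,
\[
 \Phi\in\Bigl\{1,\ \frac{27}{16},\ \frac{64}{27},\ \frac{3125}{1296},\
 \frac{729}{256},\ \frac{3125}{1024}\Bigr\}.
\]
None of these numbers satisfies~\eqref{eq:Phi}.
\end{proof}

\subsection{Completion of the main theorems}

\begin{proof}[Proof of Theorems~\ref{main:classes} and~\ref{main:graphs}]
Proposition~\ref{prop:norm} excludes odd nonsquares, and
Theorem~\ref{thm:six} excludes $k=6$. Squares are covered by
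Remark~\ref{rem:square}. Theorems~\ref{thm:family} and~\ref{thm:sporadic}
cover $k=24$ and all even $k\ge28$, with trace zero and the stated order.

For $k=2,4,8,16$, use $H_k$. For $k=12$ and $k=20$, use Paley's symmetric
Hadamard matrices of order $2(q+1)$ with $q=5$ and $q=9$~\cite{Paley1933}.
For $k=18$, use $H_2\otimes S$ with $S\in\Sk9$. These matrices also have
trace zero, the last three by Proposition~\ref{prop:norm}. The only even
values not yet considered are $10$, $14$, $22$ and $26$. This proves
Theorem~\ref{main:classes}, and Theorem~\ref{main:graphs} follows from
Proposition~\ref{prop:graphs}.
\end{proof}

\section{Further questions}\label{sec:questions}

Three matters are left open: the exceptional ranks, the orders of the
matrices, and the role of rationality in rank six.

\begin{problem}
Decide whether $\Sk k$ is empty for $k=10,14,22,26$.
\end{problem}
All four values are congruent to $2$ modulo $4$, so a member must have order
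greater than $k$. Proposition~\ref{prop:norm} still restricts its principal
minors of order $k$. The proof of Lemma~\ref{lem:unimodular}, however, uses
the very short list of determinants available in order six.

\begin{problem}
For even $k\ge28$, let $n(k)$ be the least order of a matrix in $\Sk k$. Is
$n(k)=O(k)$?
\end{problem}
Theorem~\ref{main:classes} gives $k\le n(k)<60k^2$. The lower bound is
attained precisely when a symmetric Hadamard matrix of order $k$ exists.

\begin{problem}
Is there an $\varepsilon>0$ such that
$\sigma_6(S)\le(1/\sqrt6-\varepsilon)n$ for every sign matrix $S$ of order
$n\ge6$?
\end{problem}
Theorem~\ref{thm:six} rules out equality in~\eqref{eq:bound} at each finite
order. It does not give a uniform gap, because Proposition~\ref{prop:norm}
depends on the rationality of $G$, and a limit of such matrices need not be
rational.

\begin{thebibliography}{99}

\bibitem{Agarwal2026}
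S. Agarwal, C. Antley, J. Aulenbacher, G. Brooks, I. Gonzalez, L. Hawranick,
W. Linz, L. Lu and A. Williams, Generalized Nordhaus--Gaddum inequalities
for eigenvalues, arXiv:2607.15941 (2026).

\bibitem{BLL}
G. Brooks, W. Linz and L. Lu, Maximum spectral gaps of graphs,
arXiv:2408.15476.

\bibitem{BruckRyser1949}
R. H. Bruck and H. J. Ryser, The nonexistence of certain finite projective
planes, Canad. J. Math. 1 (1949), 88--93.

\bibitem{ConwaySloane}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{Ehlich1964}
H. Ehlich, Determinantenabsch\"atzungen f\"ur bin\"are Matrizen, Math. Z. 83
(1964), 123--132.

\bibitem{Hong1993}
Y. Hong, Bounds of eigenvalues of graphs, Discrete Math. 123 (1993), 65--74.

\bibitem{Kharaghani1985}
H. Kharaghani, New class of weighing matrices, Ars Combin. 19 (1985),
69--72.

\bibitem{KW1960}
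J. Kiefer and J. Wolfowitz, The equivalence of two extremum problems, Canad.
J. Math. 12 (1960), 363--366.

\bibitem{Lin2026}
Z. Lin, Extremal Ky Fan $p$-$k$ norms of graphs, arXiv:2611.26648 (2026).

\bibitem{Nik2015}
V. Nikiforov, Extrema of graph eigenvalues, Linear Algebra Appl. 482 (2015),
158--190; numbering as in arXiv:1502.00359.

\bibitem{Nik2016}
V. Nikiforov, Beyond graph energy: norms of graphs and matrices, Linear
Algebra Appl. 506 (2016), 82--138.

\bibitem{Oxley2011}
J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, Oxford,
2011.

\bibitem{Paley1933}
R. E. A. C. Paley, On orthogonal matrices, J. Math. Phys. 12 (1933),
311--320.

\bibitem{Wojtas1964}
M. Wojtas, On Hadamard's inequality for the determinants of order
non-divisible by 4, Colloq. Math. 12 (1964), 73--83.

\end{thebibliography}
\end{document}
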